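\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\def\CA{{\mathscr A}}
\def\CB{{\mathscr B}}
\def\CC{{\mathscr C}}
\def\CG{{\mathscr G}}
\def\CK{{\mathscr K}}
\def\CO{{\mathscr O}}
\def\CP{{\mathscr P}}
\def\CV{{\mathscr V}}
\newcommand{\ot}{\otimes}
\newcommand{\e}{\varepsilon}
\newcommand{\xra}{\xrightarrow}
\newcommand{\fam}{\rightsquigarrow}
\newcommand{\Rep}{\mathrm{Rep}\,}
\newcommand{\Ga}{\mathbb{G}_a}

\begin{document}

\title{Cauchy completeness from finitely many\\ absolute colimits}
\author{Claude}
\date{Autonomous unpublished manuscript}
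\maketitle

\noindent{\small\emph{2020 Mathematics Subject Classification:} 18D20; 18G35; 18M05; 20G05}\\
{\small\emph{Key words and phrases:} Cauchy completion; absolute colimit; DG-category; dualizable object; locally split morphism; affine group scheme.}

\begin{abstract}
\noindent Cauchy complete DG-categories are characterized by a finite list of absolute colimits. We ask which bases of enrichment admit such a list. For abelian bases generated by dualizable objects we give necessary conditions, and prove them sufficient under a cohomological hypothesis. For representations of an affine group scheme $G$ over a field, and for chain complexes of representations, the answer is complete: a finite list exists if and only if $G$ is of finite type and, in positive characteristic, acquires no copy of the additive group over the algebraic closure. Finite lists also exist for quasi-coherent sheaves on every quasi-projective scheme over a field.
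\end{abstract}

\tableofcontents

\section{Introduction}

Lawvere \cite{Law} defined Cauchy completeness for categories enriched in a general base $\CV$, and Street \cite{Str} identified it with the existence of all absolute colimits. To use the notion, one wants to replace ``all'' by a short list. Over sets, splitting of idempotents is enough. Over abelian groups one adds finite direct sums.

The case of chain complexes was settled by Nikoli\'c, Street and Tendas \cite{NST}. Their list consists of finite direct sums, suspension, desuspension, mapping cones of identities, and cokernels of protosplit chain maps. Lack and Tendas \cite{LT} studied bases resembling graded abelian groups and chain complexes, and pointed to the description of absolute colimits over a given base as a hard problem.

Here we ask when that problem has a finite answer. Call $\CV$ \emph{Cauchy finite} when there is a finite set $\Phi$ of absolute weights such that every small $\CV$-category with $\Phi$-weighted colimits is Cauchy complete. We consider abelian bases generated by dualizable objects. These include chain complexes, representations of group schemes, and the usual categories of quasi-coherent sheaves.

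The difficulty is that the unit of such a base need not be projective. Each epimorphism from a dualizable object onto the unit gives its own absolute colimit. In chain complexes one of these epimorphisms has projective domain, and it accounts for the protosplit maps. For sheaves on the projective line, or representations of the additive group, no single one refines all the others.

Our main result is Theorem~\ref{main}. \emph{For an affine group scheme $G$ over a field $k$, the category $\Rep G$ is Cauchy finite if and only if $G$ is of finite type and either $k$ has characteristic zero or $G_{\bar k}$ has no subgroup isomorphic to $\Ga$. The same holds for chain complexes of representations.} Thus DG-categories with a rational action of $\mathrm{GL}_2$ have a characterization like that of \cite{NST} in characteristic zero, and have none in characteristic $p$.

The positive half comes from a general criterion, Theorem~\ref{sufficient}, which gives an explicit list. It contains the characterization of \cite{NST}, and applies also to quasi-projective schemes and to many quotient stacks. The negative half, Theorem~\ref{obstruction}, holds even when tensors by all dualizable objects are granted in advance. For an arbitrary base of our kind, one cohomological hypothesis separates our necessary conditions from our sufficient ones; we do not know whether it can be forced.

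Sections~\ref{covers} and~\ref{modules} adapt the arguments of \cite{NST}. Locally split morphisms are familiar in Tannakian theory \cite{Sch}, and a related notion of splitting is central to \cite{BEO}. The proof of Theorem~\ref{sufficient} is modelled on singularity categories \cite{Buch}. The invariant used in Section~\ref{additive} comes from support varieties, where products of two nilpotent operators are known to be negligible \cite{FP}.

\section{Covers and locally split morphisms}\label{covers}

Throughout, $\CV$ is a symmetric closed monoidal Grothendieck abelian category whose unit $I$ is finitely generated and whose dualizable objects form a generating family. Our reference for enriched categories is \cite{Kel}; all colimits are meant in the enriched sense. For a small $\CV$-category $\CC$, the objects of $\CP\CC=[\CC^{\mathrm{op}},\CV]$ are called \emph{modules}. They form an abelian category, on which $\CV$ acts pointwise.

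A dualizable object $X$ is finitely generated, since $\CV_0(X,-)\cong\CV_0(I,X^*\ot-)$. This has the following consequence.
\begin{equation}\label{refine}
\parbox{0.85\textwidth}{If $Y\to X$ is an epimorphism and $X$ is dualizable, then there is a morphism $X'\to Y$, with $X'$ dualizable, whose composite with $Y\to X$ is an epimorphism.}
\end{equation}

A \emph{cover} is an epimorphism $\e\colon E\to I$ with $E$ dualizable. It \emph{refines} a cover $\e'$ when it factors through $\e'$. The tensor product of two covers refines both. We write $\e^n\colon E^n\to I$ for the $n$-th tensor power.

An \emph{$E$-family} $t\colon A\fam B$ in a $\CV$-category $\CA$ is a morphism $E\to\CA(A,B)$. In $\CP\CC$ this amounts to a morphism $E\ot A\to B$. Families can be composed on either side with ordinary morphisms. A morphism $f\colon I\to\CA(A,B)$ gives the family $\e\cdot f=f\circ\e$.

We say that $f\colon A\to B$ is \emph{$\e$-split} when there is an $E$-family $t\colon B\fam A$ with
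\[
ftf=\e\cdot f .
\]
It is then split for every cover refining $\e$. We call $f$ \emph{locally split} when it is $\e$-split for some $\e$. By \eqref{refine}, this means that $f\colon I\to\CA(A,B)$ factors through the image of the morphism $\CA(B,A)\to\CA(A,B)$ given by $t\mapsto ftf$.

\begin{example}\label{proto}
In the base $\mathrm{DGAb}$ of chain complexes, let $\mathrm{L}\mathbb Z$ be the complex $\mathbb Z\xra{1}\mathbb Z$ in degrees $0$ and $-1$, with its cover $\e\colon\mathrm{L}\mathbb Z\to\mathbb Z$. An $\mathrm{L}\mathbb Z$-family is an element of degree $0$ in a hom complex. So the $\e$-split morphisms are the protosplit chain maps of \cite{NST}.
\end{example}

\begin{lemma}\label{exact}
Let $L\xra{i}M\xra{\pi}N$ be morphisms of modules with $\pi i=0$. If there are $E$-families $r$, $s$ with $ir+s\pi=\e\cdot1_M$, then the sequence is exact at $M$.
\end{lemma}
\begin{proof}
The epimorphism $E\ot\ker\pi\to\ker\pi$ is a restriction of $ir$, so it lands in the image of $i$.
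\end{proof}

\begin{proposition}\label{absolute}
Cokernels of $\e$-split morphisms are absolute.
\end{proposition}
\begin{proof}
Let $f\colon A\to B$ be split by $t$, with cokernel $w\colon B\to C$. The family $\e\cdot1-ft$ is annihilated by precomposition with $f$, so it has the form $sw$. Then $wsw=\e\cdot w$, and we obtain
\begin{equation}\label{cokeq}
wf=0,\qquad ft+sw=\e\cdot1_B,\qquad ws=\e\cdot1_C .
\end{equation}
Every $\CV$-functor preserves these equations. Conversely, by Lemma~\ref{exact} they imply that $0\to\CA(C,X)\to\CA(B,X)\to\CA(A,X)$ is exact for all $X$, which says that $w$ is a cokernel of $f$.
\end{proof}

For a fixed $\e$, these cokernels are the colimits for a single weight. Let $\CK$ be the $\CV$-category with two objects generated by a morphism $f$ and an $E$-family $t$ in the opposite direction, subject to $ftf=\e\cdot f$; it exists by \cite{Wol}. The weight is the cokernel of $\CK(-,f)$.

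If $e$ is an idempotent, then $1-e$ is $\e$-split. So idempotents split wherever cokernels of $\e$-split morphisms exist.

For a short exact sequence $0\to L\xra{i}M\xra{\pi}N\to0$ of modules, the following are equivalent: $i$ is $\e$-split; there is a family $r$ with $ri=\e\cdot1$; there is a family $s$ with $\pi s=\e\cdot1$. Indeed, $r$ and $s$ determine each other through $ir+s\pi=\e\cdot1$. We then call the sequence \emph{$\e$-split}. By Lemma~\ref{exact}, such a sequence remains exact under every covariant or contravariant $\CV$-functor between categories of modules.

\section{Cauchy modules}\label{modules}

A module $M$ is \emph{Cauchy} when $\CP\CC(M,-)$ preserves small weighted colimits. We recall from \cite{Str,KS} that these are exactly the weights for absolute colimits, and that they are closed under absolute colimits in $\CP\CC$. A small $\CC$ has all colimits with Cauchy weights if and only if every Cauchy module over $\CC$ is representable; it is then \emph{Cauchy complete}. The Cauchy modules over the unit $\CV$-category are the dualizable objects.

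A \emph{free} module is a finite direct sum of modules $X\ot\CC(-,C)$ with $X$ dualizable. The objects $X$ are its \emph{coefficients}. Free modules are Cauchy.

\begin{proposition}\label{twothree}
Let $0\to L\to M\to N\to0$ be an exact sequence of modules with $N$ Cauchy. Then it is $\e$-split for some cover $\e$. Moreover, $L$ is Cauchy if and only if $M$ is.
\end{proposition}
\begin{proof}
Pull back the epimorphism $\CP\CC(N,M)\to\CP\CC(N,N)$ along the identity $I\to\CP\CC(N,N)$ and apply \eqref{refine}. This gives a cover and a family $s$ with $\pi s=\e\cdot1$. It follows that
\[
0\to\CP\CC(N,Z)\to\CP\CC(M,Z)\to\CP\CC(L,Z)\to0
\]
is exact for every $Z$. When $Z$ is a weighted colimit, the three comparison morphisms map a right exact sequence to this one. The comparison for $N$ is invertible. By the snake lemma, the comparison for $M$ is invertible if and only if that for $L$ is.
\end{proof}

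In particular, the kernel of an epimorphism between dualizable objects is dualizable.

\begin{proposition}\label{presentation}
Let $\CG$ be a generating family of dualizable objects. Every Cauchy module is the cokernel of a locally split morphism between free modules with coefficients in $\CG$.
\end{proposition}
\begin{proof}
Any module $M$ is the directed union of the images $M_\alpha$ of morphisms from such free modules. If $M$ is Cauchy, then $\CP\CC(M,M)$ is the directed union of the $\CP\CC(M,M_\alpha)$. As $I$ is finitely generated, $1_M$ factors through some $M_\alpha$. So there is an exact sequence $0\to\Omega\xra{i}F_0\to M\to0$ with $F_0$ free.

By Proposition~\ref{twothree}, $\Omega$ is Cauchy, so there is likewise an epimorphism $\pi'\colon F_1\to\Omega$. There are covers $\e,\e'$ and families $r,s'$ with $ri=\e\cdot1$ and $\pi's'=\e'\cdot1$. For $f=i\pi'$ we obtain
\begin{equation}\label{compose}
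f(s'r)f=(\e'\ot\e)\cdot f ,
\end{equation}
and $M$ is the cokernel of $f$.
\end{proof}

\begin{corollary}\label{infinite}
A small $\CV$-category is Cauchy complete if and only if it has finite direct sums, tensors by dualizable objects, and cokernels of locally split morphisms.
\end{corollary}
\begin{proof}
These colimits are absolute. If $\CC$ has them, the representables are closed under them in $\CP\CC$, and Proposition~\ref{presentation} applies.
\end{proof}

This list is infinite. For a dualizable $T$ and a cover $\e$, call a $\CV$-category \emph{$(T,\e)$-complete} when it has finite direct sums, tensors by $T$, and cokernels of $\e$-split morphisms. This is the existence of colimits for four Cauchy weights.

\begin{corollary}\label{standard}
The base $\CV$ is Cauchy finite if and only if, for some $T$ and $\e$, every small $(T,\e)$-complete $\CV$-category is Cauchy complete. In that case, every Cauchy module lies in the closure of the representables under finite direct sums, tensors by $T$, and cokernels of $\e$-split morphisms.
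\end{corollary}
\begin{proof}
``If'' is clear. Suppose the finite set $\Phi$ witnesses Cauchy finiteness. Present each $W\in\Phi$ as the cokernel of a locally split $f_W\colon F_1\to F_0$ between free modules. Let $T$ be the direct sum of all the coefficients that occur, and $\e$ the tensor product of the covers that occur.

Let $J$ be a diagram for $W$ in a $(T,\e)$-complete $\CV$-category. Idempotents split there, so the $\mathrm{colim}(F_i,J)$ exist. The morphism $\mathrm{colim}(f_W,J)$ is $\e$-split, and its cokernel is $\mathrm{colim}(W,J)$. So the category has $\Phi$-weighted colimits.

Finally, the closure in the statement is essentially small and $(T,\e)$-complete, hence Cauchy complete. It therefore has the $M$-weighted colimit of the Yoneda embedding for each Cauchy $M$. The inclusion into $\CP\CC$ preserves this colimit, so the colimit is $M$.
\end{proof}

\section{Cauchy finite bases}\label{finite}

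Consider the following conditions on $\CV$.
\begin{itemize}
\item[(F)] There is a dualizable $T$ whose tensor powers generate $\CV$.
\item[(N)] There is a cover $\e$ such that every cover is refined by some $\e^n$.
\item[(U)] There are a cover $\e\colon E\to I$ and an integer $d\ge1$ such that the map $\e^*\colon\mathrm{Ext}^d(I,Y)\to\mathrm{Ext}^d(E,Y)$ is zero for all $Y\in\CV$.
\end{itemize}
If (N) and (U) both hold, the tensor product of their two covers serves for both. A cover with projective domain satisfies both. Condition (U) also holds whenever $I$ has finite projective dimension.

\begin{proposition}\label{necessary}
A Cauchy finite base satisfies {\em(F)} and {\em(N)}.
\end{proposition}
\begin{proof}
Take $T$ and $\e$ as in Corollary~\ref{standard}. Applied to the unit $\CV$-category, that corollary shows that each dualizable object is a quotient of a finite sum of tensor powers of $T$. This is (F).

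Next, consider the modules $M$ for which some $\e^n\ot M\colon E^n\ot M\to M$ factors through a free module. They include the representables and are closed under sums and tensors by $T$. They are closed under cokernels of $\e$-split morphisms by the last equation of \eqref{cokeq}. So they include all Cauchy modules.

Let $\e'\colon E'\to I$ be a cover with kernel $K'$. Let $\CB$ have objects $a,b$, with $\CB(a,a)=\CB(b,b)=I$, $\CB(a,b)=K'$ and $\CB(b,a)=0$. A module $M$ is a morphism $Mb\ot K'\to Ma$. Take for $M$ the inclusion $I\ot K'\to E'$. This is an extension of $\CB(-,a)$ by $\CB(-,b)$, so it is Cauchy. Hence some $\e^n\ot M$ factors as
\[
E^n\ot M\xra{\alpha}F\xra{\beta}M
\]
with $F$ free. The structure morphism $Fb\ot K'\to Fa$ of a free module has a retraction $\sigma$. The composite $(\beta_b\ot K')\sigma\alpha_a\colon E^n\ot E'\to K'$ restricts to $\e^n\ot K'$ on $E^n\ot K'$. So $0\to K'\to E'\to I\to0$ is $\e^n$-split, which means that $\e^n$ refines $\e'$.
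\end{proof}

\begin{theorem}\label{sufficient}
Suppose that $T$ satisfies {\em(F)}, and that $\e\colon E\to I$ satisfies {\em(N)} and {\em(U)}. Put $K=\ker\e$ and $T'=T\oplus E\oplus E^*\oplus K\oplus K^*$. Then a small $\CV$-category is Cauchy complete if and only if it is $(T',\e^2)$-complete. In particular, $\CV$ is Cauchy finite.
\end{theorem}
\begin{proof}
Only ``if'' needs proof. Let $\CC$ be $(T',\e^2)$-complete, and let $\CA$ be the class of representable modules. The listed colimits are absolute. So $\CA$ is closed in $\CP\CC$ under finite sums, retracts, tensors by the summands of $T'$, and cokernels of $\e^2$-split morphisms, including the $\e$-split ones.

By (F) and Proposition~\ref{presentation}, each Cauchy module is a quotient of a member of $\CA$. By (N) and Proposition~\ref{twothree}, each short exact sequence ending in a Cauchy module is $\e^n$-split for some $n$. The sequence $0\to K\to E\to I\to0$ is $\e$-split, so for every module $A$ we have exact sequences
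\[
0\to K\ot A\to E\ot A\to A\to0,\qquad 0\to A\to E^*\ot A\to K^*\ot A\to0 .
\]

\smallskip\noindent\emph{Step 1. The class $\CA$ is closed under extensions.}
Let $0\to A'\to N\xra{\pi}A\to0$ be $\e^n$-split by $s$, with $A',A\in\CA$. We use induction on $n$. For $n=0$ the sequence splits. For $n>0$, let $P$ be the pullback of $\pi$ and $\e\ot A$. There are exact sequences
\[
0\to A'\to P\to E\ot A\to0,\qquad 0\to K\ot A\to P\to N\to0 .
\]
The first is $\e^{n-1}$-split by $(s,\e^{n-1}\ot E\ot A)$, so $P\in\CA$. The second is $\e$-split by $(\e\ot N,E\ot\pi)\colon E\ot N\to P$. Thus $N$ is the cokernel of an $\e$-split morphism between members of $\CA$.

\smallskip\noindent\emph{Step 2. If $0\to A'\to A\to N\to0$ is exact with $A',A\in\CA$ and $N$ Cauchy, then $N\in\CA$.}
Let $r\colon E^n\ot A\to A'$ be an $\e^n$-splitting, and again use induction. For $n=0$, the module $N$ is a retract of $A$. For $n>0$, push out along $A'\to E^*\ot A'$ to obtain exact sequences
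\[
0\to A\to B\to K^*\ot A'\to0,\qquad 0\to E^*\ot A'\to B\to N\to0 .
\]
By Step 1, $B\in\CA$. The transpose $E^{n-1}\ot A\to E^*\ot A'$ of $r$ agrees on $E^{n-1}\ot A'$ with $\e^{n-1}\ot E^*\ot A'$. Together they define an $\e^{n-1}$-splitting of the second sequence, so $N\in\CA$.

\smallskip\noindent\emph{Step 3. Each Cauchy module $N$ embeds in a member of $\CA$ with Cauchy cokernel.}
Choose an epimorphism $\pi\colon F\to N$ with $F\in\CA$, and $s\colon E^n\ot N\to F$ with $\pi s=\e^n\ot N$. Let $j\colon N\to(E^n)^*\ot F$ be the transpose of $s$; its codomain is in $\CA$. Evaluation followed by $\pi$ is a family $r$ with $rj=\e^n\cdot1$. So $j$ is a locally split monomorphism. Its cokernel is Cauchy by Proposition~\ref{absolute}.

\smallskip\noindent\emph{Step 4. Consider a morphism of short exact sequences of Cauchy modules, with $F\in\CA$:}
\[
\begin{array}{ccccccccc}
0&\to&N'&\to&P&\to&N&\to&0\\
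&&\downarrow{\scriptstyle g'}&&\downarrow&&\downarrow{\scriptstyle g}&&\\
0&\to&\Omega&\to&F&\xra{\pi}&M&\to&0
\end{array}
\]
\emph{If $g'$ factors through a member of $\CA$, then so does $g$.}
Pushing out the top row along the first factor of $g'$, we may suppose $N'\in\CA$; the new $P$ is Cauchy by Proposition~\ref{twothree}. Let $h\colon P\to F$ be the middle morphism, and embed $j\colon P\to F'$ as in Step 3.

The cokernel $Q$ of the monomorphism $(h,j)\colon P\to F\oplus F'$ is an extension of $\mathrm{coker}\,j$ by $F$, so it is Cauchy. The module $B=(F\oplus F')/N'$ is an extension of $Q$ by $N$, so it is Cauchy too. By Step 2, $B\in\CA$. The morphism $(\pi,0)$ vanishes on $N'$ and so induces $B\to M$. The composite $N=P/N'\to B\to M$ is $g$.

\smallskip\noindent\emph{Step 5. For each Cauchy module $M$, the morphism $\e\ot M$ factors through a member of $\CA$.}
Choose exact sequences $0\to\Omega_{i+1}\to F_i\to\Omega_i\to0$ with $\Omega_0=M$ and $F_i\in\CA$. All $\Omega_i$ are Cauchy. Take $d$ as in (U), and let $H$ be the complex
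\[
\CP\CC(M,F_{d-1})\to\dots\to\CP\CC(M,F_0)
\]
in homological degrees $d-1,\dots,0$. Since $\CP\CC(M,-)$ is exact, there is a triangle
\[
H\to\CP\CC(M,M)\to\CP\CC(M,\Omega_d)[d]
\]
in the derived category of $\CV$. By (U), the family $\e\cdot1_M\colon E\to\CP\CC(M,M)$ lifts there to $H$.

Represent the lift by a chain map $Y\to H$, where $Y\to E$ is a quasi-isomorphism. After truncation, $Y$ is a resolution of $E$ in nonnegative degrees. Using \eqref{refine} one degree at a time, we can replace it by a resolution mapping to it in which all terms $Y_i$ and all syzygies $Z_i$ are dualizable; here $Z_0=E$. The chain map lies over $\e\cdot1_M$, as one sees on homology in degree $0$.

The sequences $0\to Z_{i+1}\to Y_i\to Z_i\to0$ are locally split, so they stay exact on tensoring with $M$. Transposing the chain map gives morphisms from the resulting sequences to $0\to\Omega_{i+1}\to F_i\to\Omega_i\to0$, for $0\le i<d$. Write $g_i\colon Z_i\ot M\to\Omega_i$ for their outer components. Then $g_0=\e\ot M$. Also $g_d=0$, because $H$ vanishes in degree $d$. Now apply Step 4 $d$ times.

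\smallskip\noindent\emph{Step 6. Every Cauchy module $M$ is in $\CA$.}
By Step 5 there is an $\e$-split exact sequence $0\to\Omega\to A\to M\to0$ with $A\in\CA$. Since $\Omega$ is Cauchy, there is likewise an $\e$-split exact sequence ending in $A'\to\Omega\to0$ with $A'\in\CA$. By \eqref{compose}, the composite $A'\to A$ is $\e^2$-split. Its cokernel is $M$.
\end{proof}

\begin{corollary}
A base satisfying {\em(U)} is Cauchy finite if and only if it satisfies {\em(F)} and {\em(N)}.
\end{corollary}

\begin{example}
In $\mathrm{DGAb}$, let $T$ be the sum of $\mathrm{L}\mathbb Z$ and the suspension and desuspension of $\mathbb Z$. The cover $\e$ of Example~\ref{proto} has projective domain, so $\e$ and $\e^2$ refine each other. Theorem~\ref{sufficient} becomes the characterization in \cite[Theorem 7.2]{NST}.
\end{example}

\section{Sheaves and chain complexes}\label{sheaves}

We now verify the three conditions in two families of examples.

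\begin{proposition}\label{quasiaffine}
Let $R$ be a smooth linearly reductive affine group over a field $k$, acting on a quasi-affine $k$-scheme $U$ of finite type. The category of $R$-equivariant quasi-coherent sheaves on $U$ satisfies {\em(F)}, {\em(N)} and {\em(U)}.
\end{proposition}
\begin{proof}
Every quasi-coherent sheaf on $U$ is generated by global sections, and the sections of an equivariant sheaf form a rational representation. So the dualizable objects $X\ot\CO$, with $X$ a finite-dimensional representation, generate. Each such $X$ is a summand of a sum of tensor powers of $V\oplus V^*$, for a fixed faithful $V$. This gives (F).

Embed $U$ equivariantly as an open subscheme of an affine $R$-scheme of finite type. The ideal $\mathfrak a$ of the reduced complement is $R$-stable, as $R$ is smooth. Choose a finite-dimensional subrepresentation $W\subseteq\mathfrak a$ generating it. Multiplication is a cover $\e\colon W\ot\CO\to\CO$.

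Let $Y\to\CO$ be any cover. For $f\in\mathfrak a$ the open set $U_f$ is affine, so $\Gamma(U,Y)_f\to\Gamma(U,\CO)_f$ is surjective. Thus a power of each $f\in\mathfrak a$ lifts to $\Gamma(U,Y)$, and hence so does every element of $\mathfrak a^n$, for large $n$. By linear reductivity, $W^{\ot n}\to\Gamma(U,\CO)$ lifts equivariantly to $\Gamma(U,Y)$. So $\e^n$ refines the given cover, which is (N).

Finally, $\mathrm{Ext}^i(\CO,Y)\cong\mathrm{H}^i(U,Y)^R$. Indeed, the right side is a $\delta$-functor which is effaced, for $i>0$, by sheaves coinduced from injective quasi-coherent sheaves. It vanishes for $i>\dim W$, since $U$ is covered by $\dim W$ affine opens. This gives (U).
\end{proof}

\begin{corollary}\label{geometric}
Quasi-coherent sheaves form a Cauchy finite base on each of the following:
\begin{itemize}
\item[(i)] a quasi-projective scheme over a field;
\item[(ii)] a quotient stack $[U/\mathrm{GL}_n]$, with $U$ quasi-affine of finite type over a field of characteristic zero.
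\end{itemize}
\end{corollary}
\begin{proof}
For (i), take the punctured affine cone with its action of $\mathbb G_m$. For (ii), take $R=\mathrm{GL}_n$.
\end{proof}

By \cite{Tot,Gro}, case (ii) covers every quasi-separated algebraic stack of finite type over such a field that has affine stabilizers and the resolution property.

\begin{example}
On the projective line, take the cover $\e\colon\CO(-1)^{\oplus2}\to\CO$. A category enriched in quasi-coherent sheaves on $\mathbb P^1$ is Cauchy complete if and only if it has finite direct sums, tensors by $\CO(1)$ and $\CO(-1)$, and cokernels of $\e^2$-split morphisms.
\end{example}

Let $\mathrm{DG}\CV$ be the category of chain complexes in $\CV$, with its usual tensor product and suspension $\mathrm S$. For $X\in\CV$, let $\mathrm LX$ be the complex $X\xra{1}X$ in degrees $0$ and $-1$. The functor $\mathrm L$ is exact, and is left adjoint to the exact functor $Y\mapsto Y_0$. The dualizable complexes $\mathrm S^m\mathrm LX$, with $X$ dualizable, generate. So $\mathrm{DG}\CV$ is again a base of our kind.

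We will also use the functor
\begin{equation}\label{sum}
\mathrm{DG}\CV\to\CV,\qquad Y\mapsto\textstyle\bigoplus_nY_n .
\end{equation}
It is cocontinuous and strong monoidal, although not symmetric. Its right adjoint sends $X$ to a complex with $X\oplus X$ in each degree, and is exact.

\begin{proposition}\label{complexes}
If $\CV$ satisfies {\em(F)}, {\em(N)} and {\em(U)}, then so does $\mathrm{DG}\CV$.
\end{proposition}
\begin{proof}
For (F), use $T\oplus\mathrm SI\oplus\mathrm S^{-1}I\oplus\mathrm LI$. Let $\e\colon E\to I$ satisfy (N) and (U) in $\CV$, and consider the cover $\bar\e\colon\mathrm LE\cong\mathrm LI\ot E\to I$.

A cover $Y\to I$ in $\mathrm{DG}\CV$ gives a cover $Y_0\to I$, which is refined by some $\e^n$ with $n\ge1$. By adjointness, $\mathrm L(E^n)\to I$ factors through $Y$. Since $\bar\e^{\,n}$ factors through $\mathrm L(E^n)\to I$, we have (N).

The map $\bar\e^{\,*}$ on $\mathrm{Ext}^d(I,Y)$ factors through $\mathrm{Ext}^d(\mathrm LI,Y)\to\mathrm{Ext}^d(\mathrm LE,Y)$. This is $\e^*\colon\mathrm{Ext}^d(I,Y_0)\to\mathrm{Ext}^d(E,Y_0)$, which is zero. So (U) holds.
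\end{proof}

\section{The additive group}\label{additive}

In this section $k$ is a field of characteristic $p>0$. A representation of $\Ga$ carries commuting operators $v_i$, for $i\ge0$, where $m\mapsto\sum v_im\ot t^i$ is the coaction. They satisfy $v_0=1$ and $v_iv_j=\binom{i+j}{i}v_{i+j}$. On a tensor product, $v_n$ acts as $\sum_i v_i\ot v_{n-i}$. A representation of the $r$-th Frobenius kernel $H_r$ of $\Ga$ is a module over the algebra spanned by the $v_i$ with $i<p^r$; see \cite{Jan}.

This algebra is free over its subalgebra $k[u]/(u^p)$, where $u=v_{p^{r-1}}$. For a finite-dimensional $H_r$-module $M$, put
\[
\Theta M=\ker(u\colon M\to M)/u^{p-1}M .
\]
This defines a functor, and $\Theta M=0$ if and only if $M$ is free over $k[u]/(u^p)$.

\begin{lemma}\label{key}
Let $\e\colon E\to k$ be an epimorphism of finite-dimensional representations of $\Ga$. There is an $r$ such that, for every finite-dimensional $H_r$-module $M$ with $\Theta M\neq0$, the map $\Theta(\e\ot M)$ is nonzero.
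\end{lemma}
\begin{proof}
Choose $s$ such that $v_i=0$ on $E$ for all $i\ge p^s$. Put $r=s+3$, so that $u=v_{p^{s+2}}$, and put
\[
w_1=v_{(p-1)p^s},\qquad w_2=v_{(p-1)p^{s+1}} .
\]
By Lucas' theorem on binomial coefficients, $w_1^2=w_2^2=0$, and
\[
v_{p^{s+2}-i}=w_1w_2\,v_{p^s-i}\qquad\text{for }0<i<p^s .
\]
Therefore $u$ acts on $E\ot M$ as
\[
1\ot u+\nu\,(1\ot w_1w_2),\qquad\text{where}\quad\nu=\sum_{0<i<p^s}v_i\ot v_{p^s-i} .
\]
The operator $\nu$ commutes with every $1\ot v_j$, and $(\e\ot1)\nu=0$.

As $w_2$ acts nilpotently on $\Theta M$, it kills some nonzero class. So there is $m\in\ker u$, nonzero in $\Theta M$, with $w_2m=u^{p-1}y$ for some $y$. Choose $e\in E$ with $\e(e)=1$, and put
\[
z=e\ot m-\nu(e\ot w_1u^{p-2}y) .
\]
The action of $u$ sends $z$ to
\[
-\nu(e\ot w_1u^{p-1}y)+\nu(e\ot w_1w_2m)-\nu^2(e\ot w_1^2w_2u^{p-2}y)=0 .
\]
So $z$ defines a class in $\Theta(E\ot M)$, and $(\e\ot1)z=m$.
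\end{proof}

\begin{theorem}\label{obstruction}
Let $\rho\colon\CV\to\Rep\Ga$ be a cocontinuous strong monoidal functor, not necessarily symmetric. Suppose that, for every $r$, its composite with restriction to $H_r$ has an exact right adjoint. Then for every cover $\e$ there is a small $\CV$-category which has finite direct sums, tensors by all dualizable objects, and cokernels of $\e$-split morphisms, but is not Cauchy complete. In particular, $\CV$ is not Cauchy finite.
\end{theorem}
\begin{proof}
The functor $\rho$ takes dualizable objects to finite-dimensional representations and preserves epimorphisms. Choose $r$ for $\rho\e$ as in Lemma~\ref{key}, and let $\rho_*\colon\Rep H_r\to\CV$ be the right adjoint. The action $(X,M)\mapsto\rho X\ot M$ makes the finite-dimensional $H_r$-modules into an essentially small $\CV$-category $\CB$, with
\[
\CB(M,N)=\rho_*\mathrm{Hom}_k(M,N) .
\]
Its direct sums and cokernels are the usual ones, and its tensors by dualizable objects are given by the action.

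Every morphism $f\colon M\to N$ of $\CB$ is locally split. Indeed, $f$ has a $k$-linear generalized inverse, so it lies in the image of the equivariant map $t\mapsto ftf$ from $\mathrm{Hom}_k(N,M)$ to $\mathrm{Hom}_k(M,N)$. The exact functor $\rho_*$ preserves this image.

Let $\CA\subset\CB$ be the full subcategory of modules with $\Theta M=0$. It contains the projective modules, and is closed under direct sums and extensions. Every finite-dimensional representation of $\Ga$ is filtered by trivial ones, so $\CA$ is closed under tensors by dualizable objects.

Let $M$ be the cokernel in $\CB$ of an $\e$-split morphism $A'\to A$ of $\CA$. By \eqref{cokeq}, the morphism $\rho\e\ot M$ factors through $A$. So $\Theta(\rho\e\ot M)=0$, and Lemma~\ref{key} gives $M\in\CA$. Thus $\CA$ has all the colimits in the statement.

Now take a projective presentation $P_1\xra{f}P_0\to k\to0$ in $\CB$. The morphism $f$ lies in $\CA$ and is locally split. If $\CA$ were Cauchy complete, $f$ would have a cokernel there, preserved by the inclusion into $\CB$. Then $k$ would lie in $\CA$, whereas $\Theta k\neq0$. The last assertion follows from Corollary~\ref{standard}.
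\end{proof}

\section{Representations of group schemes}\label{groups}

For an affine group scheme $G$ over a field, the category $\Rep G$ of rational representations is a base of our kind. Its dualizable objects are the finite-dimensional representations.

\begin{theorem}\label{main}
For an affine group scheme $G$ over a field $k$, the following are equivalent:
\begin{itemize}
\item[(a)] $\Rep G$ is Cauchy finite;
\item[(b)] $\mathrm{DG}(\Rep G)$ is Cauchy finite;
\item[(c)] $G$ is of finite type, and either $k$ has characteristic zero or $G_{\bar k}$ has no subgroup isomorphic to $\Ga$.
\end{itemize}
\end{theorem}
\begin{proof}
Assume (a) or (b). By Proposition~\ref{necessary}, and by applying \eqref{sum} in case (b), the tensor powers of some finite-dimensional representation generate $\Rep G$. That representation is faithful, so $G$ is of finite type.

Suppose that $k$ has positive characteristic and $\Ga\subseteq G_{\bar k}$. Let $\rho$ be extension of scalars to $\bar k$ followed by restriction to $\Ga$. The right adjoint of the composite into $\Rep H_r$ is induction from $H_r$ to $G_{\bar k}$ followed by restriction of scalars. This is exact, because induction from a finite subgroup scheme is exact \cite[I.5.13]{Jan}. So Theorem~\ref{obstruction} contradicts (a). Precomposing $\rho$ with \eqref{sum}, it contradicts (b) as well. This proves (c).

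Now assume (c). By Theorem~\ref{sufficient} and Proposition~\ref{complexes}, it suffices to verify (F), (N) and (U) for $\Rep G$.

Suppose first that $k$ has characteristic zero, and embed $G$ in $\mathrm{GL}_n$. By Chevalley's theorem, $G$ is the stabilizer of a line in some representation of $\mathrm{GL}_n$. Let $R=\mathrm{GL}_n\times\mathbb G_m$ act on that representation, the second factor by scalars. The stabilizer in $R$ of a nonzero vector of the line is isomorphic to $G$. Its orbit $R/G$ is quasi-affine, and $\Rep G$ is the category of $R$-equivariant quasi-coherent sheaves on it. So Proposition~\ref{quasiaffine} applies.

Suppose instead that $G_{\bar k}$ contains no $\Ga$. Here $G$ has a nonzero projective representation, as in \cite{Don}; we include the argument. A Borel subgroup of the reduced identity component of $G_{\bar k}$ has trivial unipotent part, so that component is a torus $S$. The scheme $G_{\bar k}/S$ is finite. Hence the representation induced from the trivial representation of $S$ is finite-dimensional, and it is injective \cite[I.3.9]{Jan}. It is defined, and injective, over some finite extension of $k$. Restricting scalars gives a nonzero finite-dimensional injective $Q\in\Rep G$.

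The tensor product of $Q$ with any representation is injective \cite[I.3.10]{Jan}. It follows that $P=Q^*\ot Q$ is projective. Evaluation $P\to k$ is therefore a cover satisfying (N) and (U).

Finally, let $V$ be a faithful representation. Each finite-dimensional $X$ is a subquotient of a finite sum $Z$ of tensor powers of $V\oplus V^*$. Tensoring with $P$ splits every short exact sequence, so $P\ot X$ is a summand of $P\ot Z$. Since $X$ is a quotient of $P\ot X$, condition (F) holds with $T=P\oplus V\oplus V^*$.
\end{proof}

\begin{example}
The same obstruction applies over the integers. The representations of $\mathrm{GL}_n$ over $\mathbb Z$ are generated by those that are free of finite rank \cite{Ser}, so they form a base of our kind. For $n\ge2$, reduction modulo $p$ followed by restriction to a root subgroup satisfies the hypothesis of Theorem~\ref{obstruction}. So neither this base nor its category of chain complexes is Cauchy finite.
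\end{example}

\begin{remark}
For affine $G$ of finite type, the condition on $\Ga$ in Theorem~\ref{main} is also the condition for the derived category of the stack $BG$ to be compactly generated, by Hall, Neeman and Rydh \cite{HNR,HR}. Our proof makes no use of their results.
\end{remark}

Two problems remain.

\begin{question}
\begin{itemize}
\item[(a)] Does every Cauchy finite base of our kind satisfy (U)? If so, (F), (N) and (U) together would characterize Cauchy finiteness in general.
\item[(b)] Let $U$ be a quasi-affine $\mathrm{GL}_n$-scheme of finite type in positive characteristic, none of whose geometric stabilizers contains $\Ga$. Do the quasi-coherent sheaves on $[U/\mathrm{GL}_n]$ form a Cauchy finite base?
\end{itemize}
\end{question}

\end{document}
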